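\documentclass[preprint,prd,amsmath,amssymb]{revtex4}

\def \beq {\begin{equation}}
\def \eeq {\end{equation}}
\def \pa {\partial}
\def \eps {\varepsilon}
\def \d {\,\mathrm{d}}
\def \la {\langle}
\def \ra {\rangle}
\def \re {\mathrm{Re}\,}
\def \im {\mathrm{Im}\,}

\begin{document}

\title{Velocity and Attenuation of Sound in Relativistic Superfluids\\ with Arbitrary Phonon Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sound in a relativistic superfluid is studied on the basis of the kinetic equation for quasi-particles, with no restriction on the rate or the mechanism of their collisions. An inequality between the velocity and the attenuation of sound is derived which contains only equilibrium quantities. Under an explicit condition, first sound and collisionless sound are shown to be one branch, which exists at every wave number and whose velocity stays between the two limiting values. At low temperature, for a linear or concave phonon spectrum, the complex velocity is confined to a half-disc whose diameter is the collisionless $T^4\ln T$ shift of the sound speed. The attenuation therefore cannot exceed one half of this shift. For the linear spectrum the bound is proved to be optimal by constructing collision integrals that attain it. The relativistic shift itself is found beyond the logarithmic approximation.
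\end{abstract}

\maketitle

\section{\label{intro}Introduction}

Sound in a cold superfluid has two simple limits. When quasi-particles collide often, it is the first sound of the two-fluid model, whose relativistic form has been studied in detail \cite{CL,KNP,FMG}. When they do not collide, the phonon gas obeys a Liouville equation, and the sound speed acquires the $T^4\ln T$ correction found by Andreev and Khalatnikov \cite{AK}.

The relativistic kinetic theory of the phonon gas was constructed by Popov \cite{Popov}. With $\hbar$, $k_B$ and the speed of light set to unity, his result for the sound speed is
\beq \label{popov}
\frac{\delta c_p}{c_p}=\alpha a^2\ln\frac{\omega+kc_p}{\omega-kc_p},\qquad
\alpha=\frac{\pi^2T^4}{30\,\mu n_0c_p^5},\qquad a=\Gamma+1-c_p^2 .
\eeq
Here $\mu$ is the chemical potential, $n_0$ and $c_p$ are the density and the sound speed at zero temperature, and $\Gamma=\d\ln c_p/\d\ln n_0$. Collisions are omitted in (\ref{popov}), and only the logarithmic term is kept. Mannarelli and Manuel \cite{MM} obtained the transport equation from the effective Lagrangian. Escobedo and Manuel \cite{EM} calculated the non-logarithmic terms for a nonrelativistic collisionless gas.

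The region between the two limits has been treated for particular collision integrals, in helium \cite{KC,Maris} and recently in the normal Fermi gas \cite{TK}. For dense relativistic matter the collision integral is poorly known, so it is desirable to have results that do not depend on it.

Results of this kind exist in other settings. In the theory of internal relaxation the sound speed lies between its equilibrium and frozen values \cite{Meixner}, and a single relaxation time gives a semicircle in the complex plane \cite{Cole}. That theory has no free streaming, whereas the logarithm in (\ref{popov}) comes from phonons that stream together with the wave. Lens-shaped bounds attained by special models are known for the permittivity of composites \cite{BM}, and we follow their spirit. For relativistic media, transport coefficients and spectra have been bounded in terms of signal speeds, relaxation times and radii of convergence \cite{Heller,Gav,Serantes}. To our knowledge, none of these works locates the sound mode on the scale of the thermal shift (\ref{popov}) for all collision rates.

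This is the purpose of the present paper. Let $c_*$ be the speed of collisionless sound. We show that at low temperature, for every collision integral and every real wave number $k$, a sound mode obeys
\beq \label{main}
\left|\frac{\omega/k-c_p}{c_*-c_p}-\frac12\right|\le\frac12+o(1),\qquad \im\omega\le0 .
\eeq
The result (\ref{popov}) corresponds to the right end of this half-disc. For the linear spectrum every point of its arc is reached by some isotropic collision integral.

The equations of motion are given in Sec.~\ref{eom} and are brought to a symmetric form in Sec.~\ref{lin}. In Sec.~\ref{general} exact bounds are derived, together with the existence and uniqueness of the sound mode. This part holds for an arbitrary spectrum and allows relative motion of the two components. In Sec.~\ref{low} the bounds are evaluated at low temperature and their optimality is established.

\section{\label{eom}Equations of motion}

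Space-time is flat, with signature $(+---)$. The superfluid momentum $\mu_i=\mu V_i$ is the gradient of the condensate phase, and $V_iV^i=1$. At zero temperature the liquid has the pressure $P_0(\mu)$, so that $n_0=P_0'$ and $c_p^2=n_0/\mu P_0''$. The spectrum of quasi-particles is
\beq \label{shell}
p_iV^i=\eps(\pi,\mu),\qquad \pi^2=(V^iV^j-g^{ij})p_ip_j ,
\eeq
with $|\pa\eps/\pa\pi|<1$. For $\eps=c_p\pi$ this is the null cone of the acoustic metric. In an inertial frame we write $\mu^i=(y,\mathbf u)$ and solve (\ref{shell}) for the energy, $p_0=E(\mathbf p,y,\mathbf u)$.

The action of the system is $\int P_0\d^4x$ plus the sum of $\int(\mathbf p\cdot\d\mathbf x-E\d t)$ over quasi-particles. Varying it and adding a collision integral $J$, we have
\begin{gather}
\pa_in^i=0,\qquad n^i=\frac{\pa P_0}{\pa\mu_i}-\int f\frac{\pa E}{\pa\mu_i}\d\mathcal P,\qquad \pa_t\mathbf u+\nabla y=0, \label{liquid}\\
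\pa_tf+\frac{\pa E}{\pa\mathbf p}\cdot\nabla f-\nabla E\cdot\frac{\pa f}{\pa\mathbf p}=J, \label{kinetic}
\end{gather}
where $\d\mathcal P=\d^3p/(2\pi)^3$ and $\mathbf u$ is irrotational. For the linear spectrum (\ref{kinetic}) is the kinetic equation of Refs.~\cite{Popov,MM}. In Ref.~\cite{Popov} the spectrum is taken as a function of the density rather than of $\mu$. The two choices agree to first order in $f$.

We work in the rest frame of the unperturbed gas, where $f_0=(e^{E/T}-1)^{-1}$. The superfluid may move in this frame as long as $E>0$. The equilibrium pressure is
\beq
\Psi(y,\mathbf u,T)=P_0(\mu)-T\int\ln\left(1-e^{-E/T}\right)\d\mathcal P ,
\eeq
which for the linear spectrum is the equation of state of Refs.~\cite{CL,KNP}.

\section{\label{lin}Linearized kinetic equation}

\subsection{Symmetric form}

Let the perturbation depend on $t$ and $x$ only. We write $u=u_x$ and $v=\pa E/\pa p_x$, and denote derivatives with respect to $y$ and $u$ by subscripts. Put
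\beq
f=f_0(E)-f_0'(E)\psi,\qquad \la X\ra=-\int Xf_0'\d\mathcal P ,
\eeq
where $E$ is the perturbed local energy. The linearized collision integral has the form $J=f_0'\,C\psi$.

The operator $C$ will be called \emph{admissible} if it is self-adjoint and non-negative in the scalar product $\la\psi_1^*\psi_2\ra$, and if
\beq \label{cons}
CE=0,\qquad C\mathbf p=0 .
\eeq
These conditions express detailed balance, the $H$-theorem, and conservation of energy and momentum in collisions. Nothing else is assumed. In particular, $C$ may be unbounded, gapless or anisotropic, and may have further invariants.

From (\ref{liquid}) we find
\[
\delta n^0=\Psi_{yy}\delta y+\Psi_{yu}\delta u-\la E_y\psi\ra,\qquad
\delta n^x=-\Psi_{yu}\delta y+\kappa\,\delta u+\la E_u\psi\ra ,
\]
where $\kappa=-\Psi_{uu}$. The kinetic equation becomes $\pa_t(\psi-E_y\delta y-E_u\delta u)+v\pa_x\psi=-C\psi$. Eliminating $\pa_t\delta u$ by the last equation of (\ref{liquid}), we obtain
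\begin{subequations} \label{system}
\begin{align}
&\pa_t\left(\Psi_{yy}\delta y-\la E_y\psi\ra\right)+\pa_x\left(-2\Psi_{yu}\delta y+\kappa\,\delta u+\la E_u\psi\ra\right)=0,\\
&\pa_t(\kappa\,\delta u)+\pa_x(\kappa\,\delta y)=0,\\
&\pa_t(\psi-E_y\delta y)+\pa_x(v\psi+E_u\delta y)=-C\psi .
\end{align}
\end{subequations}
The operators under $\pa_t$ and $\pa_x$ are both symmetric. For $U=(\delta y,\delta u,\psi)$ we therefore define a scalar product and operators $A$, $\hat C$ by
\begin{subequations} \label{forms}
\begin{align}
(U,U)&=\chi|\delta y|^2+\kappa|\delta u|^2+\la|\psi-E_y\delta y|^2\ra,\\
(U,AU)&=-2\Psi_{yu}|\delta y|^2+2\re\delta y^*\left(\kappa\,\delta u+\la E_u\psi\ra\right)+\la v|\psi|^2\ra,\\
(U,\hat CU)&=\la\psi^*C\psi\ra ,
\end{align}
\end{subequations}
where $\chi=\Psi_{yy}-\la E_y^2\ra$. The first two forms play the role of the density and flux of the information current of Ref.~\cite{GAH}.

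We assume that $\la E_y^2\ra$ and $\la E_u^2\ra$ are finite and that $\chi,\kappa>0$, which is the case at low temperature. Then $A$ is bounded and self-adjoint, and $\hat C$ is self-adjoint and non-negative. The system (\ref{system}) reads $\pa_tU+A\pa_xU+\hat CU=0$. A mode $U\propto e^{ikx-i\omega t}$ with real $k>0$ satisfies
\beq \label{mode}
\left(s-A+i\hat C/k\right)U=0,\qquad s=\omega/k\equiv\sigma-i\gamma .
\eeq
Thus $\sigma$ is the phase velocity and $k\gamma$ is the damping rate of the amplitude.

\subsection{Hydrodynamic and collisionless limits}

Let $K$ be the space of local equilibria, in which $\delta y$ and $\delta u$ are arbitrary and $\psi$ is a combination of $E$ and $\mathbf p$. By (\ref{cons}), $\hat CK=0$. The projection of (\ref{system}) on $K$ is the linearized ideal two-fluid hydrodynamics with the pressure $\Psi$. Hence the largest eigenvalue $c_1$ of $A$ projected on $K$ is the speed of first sound. Let $h\in K$ be its normalized eigenvector.

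Denote by $A'$ the operator $A$ projected on the orthogonal complement of $h$, and by $\sigma_0$ the upper edge of its spectrum. Since $A'$ differs from multiplication by $v$ only in finitely many dimensions, $\sigma_0\ge\sup v$. The vector $r=(A-c_1)h$ is orthogonal to $K$. We introduce
\beq \label{Sigma}
\Sigma(\sigma)=\left(r,(\sigma-A')^{-1}r\right),\qquad \sigma>\sigma_0 .
\eeq
This function is non-negative and non-increasing. Elimination of the component orthogonal to $h$ gives
\beq \label{schur}
\left(h,(\sigma-A)^{-1}h\right)=\frac1{\sigma-c_1-\Sigma(\sigma)} .
\eeq
The denominator increases with $\sigma$, so the equation
\beq \label{cstar}
c_*=c_1+\Sigma(c_*)
\eeq
has at most one root above $\sigma_0$. This root is an eigenvalue of $A$, namely the speed of collisionless sound. The quantities $c_1$, $c_*$, $\sigma_0$ and $\Sigma$ do not depend on the collision integral.

\section{\label{general}Sound with arbitrary collisions}

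\subsection{Velocity and attenuation}

Write a mode as $U=bh+U'$ with $U'\perp h$. The number $Z=|b|^2/(U,U)$ is the fraction of its energy that is carried by the sound wave. Since $\hat Ch=0$, equation (\ref{mode}) splits into
\beq \label{split}
(s-c_1)b=(r,U'),\qquad \left(s-A'+i\hat C/k\right)U'=br .
\eeq
Multiply the second equation by $U'$ and use the first. The real and imaginary parts give
\beq \label{balance}
\left(U',(\sigma-A')U'\right)=(\sigma-c_1)|b|^2,\qquad k\gamma\,(U,U)=(U,\hat CU)\ge0 .
\eeq
The collision integral has dropped out of the first relation.

For any $\sigma'>\sigma_0$ the operator $\sigma'-A'$ is positive, and the Cauchy--Schwarz inequality yields
\[
|(r,U')|^2\le\Sigma(\sigma')\left(U',(\sigma'-A')U'\right).
\]
Substituting (\ref{split}) and (\ref{balance}), we find for every mode with $b\ne0$
\beq \label{master}
|s-c_1|^2\le\Sigma(\sigma')\left[\sigma-c_1+(\sigma'-\sigma)\frac{1-Z}{Z}\right].
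\eeq

If $\sigma>\sigma_0$, then $b\neq0$, because otherwise (\ref{balance}) would force $U=0$. In this case we may take $\sigma'=\sigma$. It follows that $0\le\sigma-c_1\le\Sigma(\sigma)$, and we arrive at the following statement.

\emph{For every admissible $C$ and every $k$, a mode with $\sigma>\sigma_0$ lies in the lens}
\beq \label{lens}
c_1\le\sigma\le c_*,\qquad \gamma\ge0,\qquad \gamma^2\le(\sigma-c_1)\left[c_1+\Sigma(\sigma)-\sigma\right].
\eeq

\subsection{\label{exist}Existence and uniqueness of the sound mode}

For $\re s>\sigma_0$ the operator $s-A'+i\hat C/k$ has a positive real part, so its inverse exists and has norm at most $1/(\sigma-\sigma_0)$. The function
\beq
F(s)=(r,Y),\qquad Y=\left(s-A'+i\hat C/k\right)^{-1}r ,
\eeq
is therefore analytic in this half-plane. The spectrum of (\ref{mode}) there consists of the roots of
\beq \label{disp}
s-c_1=F(s).
\eeq
From the definition of $Y$,
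\beq \label{Fbar}
F^*=\left(Y,(\sigma-A')Y\right)+i\left[(Y,Y)\,\im s+(Y,\hat CY)/k\right],
\eeq
and the Cauchy--Schwarz inequality gives
\beq \label{disc}
|F(s)|^2\le\Sigma(\sigma)\,\re F(s).
\eeq

Suppose that $c_1>\sigma_0$, and choose $\sigma'$ between these numbers. Put $R_0=\Sigma(\sigma')/2$. By (\ref{disc}), $|F-R_0|\le R_0$ whenever $\re s\ge\sigma'$. On the other hand, $|s-c_1-R_0|>R_0$ on the line $\re s=\sigma'$ and at large $|s|$. By Rouch\'e's theorem, (\ref{disp}) has as many roots with $\re s>\sigma'$ as the function $s-c_1-R_0$, that is, exactly one. Being simple, the root depends analytically on $k$. The first relation (\ref{balance}) gives $(\sigma-\sigma_0)(U',U')\le(\sigma-c_1)|b|^2$, so this mode has $Z>1/2$.

It remains to find the ends of the branch. As $k\to\infty$, the vector $Y$ tends to $(s-A')^{-1}r$. This is immediate when $r$ is replaced by $(s-A')Y_0$ with $Y_0$ in the domain of $\hat C$, and it extends to $r$ by the uniform bound on the inverse. Hence $F\to\Sigma$.

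As $k\to0$, the vector $Y$ stays bounded and (\ref{Fbar}) gives $(Y,\hat CY)=O(k)$. Every weak limit of $Y$ then lies in the kernel of $\hat C$. If this kernel is $K$, then $F\to0$, because $r\perp K$. In both limits $F$ is uniformly bounded, so the root converges by the theorems of Vitali and Hurwitz. We have proved the following.

\emph{If $c_1>\sigma_0$, then for every admissible $C$ and every $k$ there is exactly one mode with $\sigma>\sigma_0$. It is simple, analytic in $k$, has $Z>1/2$, and lies in the lens (\ref{lens}). Its velocity tends to $c_*$ as $k\to\infty$. It tends to $c_1$ as $k\to0$ if energy and momentum are the only collision invariants.}

\subsection{Lifetime of a sound wave}

When $c_1\le\sigma_0$, sound may be embedded in a continuous spectrum and need not be an eigenmode. Its decay can still be bounded. Let $U=he^{ikx}$ at $t=0$, and let $b(t)$ be the amplitude of $he^{ikx}$ at later times. On a line $s=\sigma+i\eta$ with $\eta>0$,
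\beq \label{laplace}
k\int_0^\infty e^{ikst}b(t)\d t=\frac{i}{s-c_1-F(s)} .
\eeq
Choose $\eta$ so that $c_1+\eta>\sigma_0$. For $0\le\theta<\pi/2$, relation (\ref{Fbar}) implies
\[
|F|\ge\re\left(e^{-i\theta}F^*\right)\ge\cos\theta\,\left(Y,(\sigma+\eta\tan\theta-A')Y\right).
\]
By the Cauchy--Schwarz inequality, $|F|\le\Sigma(\sigma+\eta\tan\theta)/\cos\theta$ as long as the argument of $\Sigma$ exceeds $\sigma_0$.

We take $\theta=0$ for $\sigma\ge c_1+\eta$, and $\eta\tan\theta=c_1+\eta-\sigma$ otherwise. In both cases $1/\cos\theta\le2|s-c_1|/\eta$. Hence $|F|\le q|s-c_1|$ on the whole line, where $q=2\Sigma(c_1+\eta)/\eta$.

If $q<1$, the transform (\ref{laplace}) differs from $i/(s-c_1)$ by a relative amount of at most $q/(1-q)$. Plancherel's theorem then gives, \emph{for every admissible $C$ and every $k$},
\beq \label{time}
2\eta k\int_0^\infty e^{-2\eta kt}\left|b(t)-e^{-ic_1kt}\right|^2\d t\le\left(\frac q{1-q}\right)^2 .
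\eeq

\section{\label{low}Sound at low temperature}

\subsection{Limiting velocities}

From now on the two components are at relative rest, $\mathbf u=0$, and $a\neq0$. We consider smooth spectra with
\beq \label{spectrum}
\eps=c_pp\left[1-\xi^2p^2+O(p^4)\right],\qquad |\eps'|\le c_p ,
\eeq
where $\eps'=\pa\eps/\pa p$ and the expansion may be differentiated in $p$ and $\mu$. We also assume that $p$, $|\pa_\mu\eps|$ and $|\pa_\mu^2\eps|$ are bounded by a constant times $\eps$. Two cases are treated together: the linear spectrum $\eps=c_pp$ of Ref.~\cite{Popov}, and the concave one, $\xi\ne0$, which may have a roton minimum.

Put $L=\ln(1/\alpha)$. All estimates refer to $T\to0$ at fixed $\mu$, so that $\alpha\propto T^4$. Their constants do not depend on $C$ or $k$.

Expanding (\ref{shell}) we find $E_y=\pa_\mu\eps$, $E_u=(p_x-\eps v)/\mu$ and $\Psi_{yu}=0$. Further, $\chi=P_0''-\int f_0\,\pa_\mu^2\eps\d\mathcal P$. To obtain $\kappa$, note that a slow boost of the whole system must give the current $\Psi_y$ times its velocity. This means $\mu\kappa+\la p_xE_u\ra=\Psi_y$.

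The phonon energy density is $w=\alpha\mu n_0c_p^2$, and $\la\eps^2\ra=4w$. With $\Gamma'=\d\Gamma/\d\ln n_0$ we obtain
\beq \label{chikappa}
\begin{aligned}
\chi&=\frac{n_0}{\mu c_p^2}(1+\alpha d_1), & d_1&=\Gamma^2+\Gamma c_p^2-\Gamma',\\
\kappa&=\frac{n_0}{\mu}(1-\alpha d_2), & d_2&=\Gamma+\tfrac43(1-c_p^2).
\end{aligned}
\eeq
These expressions are exact for the linear spectrum and have errors $O(T^6)$ for the concave one.

In the variables $X_1=\sqrt\chi\,\delta y$, $X_2=\sqrt\kappa\,\delta u$, $\varphi=\psi-E_y\delta y$, the form $(U,U)$ is a sum of squares, and
\beq \label{Anorm}
(U,AU)=2\re X_1^*\left(c_0X_2+\la\ell\varphi\ra\right)+\la v|\varphi|^2\ra .
\eeq
Here
\beq
c_0^2=\frac\kappa\chi,\qquad \ell=\frac{E_u+vE_y}{\sqrt\chi}=\frac{a\,p_x}{\mu\sqrt\chi}\left[1+O(p^2)\right].
\eeq
Thus $|\ell|\le\mathrm{const}\cdot\eps$ and $\la\ell^2\ra=\frac43c_p^2\alpha a^2+O(T^6)$.

Let $e_0$ and $e_1$ be the normalized functions $\eps$ and $p_x$. For the linear spectrum, the longitudinal part of $K$ is spanned by $X_2$, $X_1$, $e_1$ and $e_0$. The operator $A$ couples consecutive members of this list with the coefficients $c_0$, $\la\ell^2\ra^{1/2}$ and $c_p/\sqrt3$, up to signs. The hydrodynamic velocities therefore obey
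\beq \label{hydro}
(s^2-c_0^2)(s^2-c_p^2/3)=\la\ell^2\ra s^2 .
\eeq
For the concave spectrum the basis vector $X_1$ is accompanied by $\varphi=-\zeta X_1$, where $\zeta$ is the part of $E_y/\sqrt\chi$ orthogonal to $\eps$. The norm of $\zeta$ is $O(T^4)$. The first coupling then changes by $O(T^8)$ and the other two by a relative amount $O(T^2)$. In both cases
\begin{gather}
c_1=c_p\left(1+\tfrac12\alpha H\right)+O(T^6), \label{c1}\\
H=2a^2-d_1-d_2=\Gamma^2+(3-5c_p^2)\Gamma+\tfrac23(1-c_p^2)(1-3c_p^2)+\Gamma' . \label{H}
\end{gather}
The eigenvector $h=(h_1,h_2,h_3)$ has $h_{1,2}=2^{-1/2}+O(\alpha)$ and $|h_3|\le\mathrm{const}\cdot\eps$.

Now put $\sigma=c_p(1+\delta)$ with $\alpha/N\le\delta\le N\alpha L$, where $N$ is any fixed number, and let $R=(\sigma-v)^{-1}$. The inequality $|\eps'|\le c_p$ and an integration over angles give
\beq \label{logest}
\la\eps^2R\ra=O(\alpha L).
\eeq

We first locate $\sigma_0$. Let $\Theta^2=\la(\sigma-v)|\varphi|^2\ra$. By (\ref{logest}), both $\la\ell\varphi\ra$ and $\la h_3\varphi\ra$ are $O(\sqrt{\alpha L})\,\Theta$. For $U\perp h$ we thus have $X_1=-X_2[1+O(\alpha)]+O(\sqrt{\alpha L})\,\Theta$. Inserting this in (\ref{Anorm}) we find
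\[
\left(U,(\sigma-A)U\right)\ge[1-o(1)]\left(4c_p|X_2|^2+\Theta^2\right).
\]
Since $\Theta^2\ge c_p\delta\la|\varphi|^2\ra$, it follows that $\sigma>\sigma_0$. As $N$ is arbitrary,
\beq \label{sigma0}
\sigma_0=c_p+o(\alpha).
\eeq

Next we calculate $\Sigma$. Solving $(\sigma-A)U=h$ for the operator (\ref{Anorm}) gives
\beq
\left(h,(\sigma-A)^{-1}h\right)=\frac{h_2^2}\sigma+\la h_3^2R\ra+\frac\sigma\Delta\left(h_1+\frac{c_0h_2}\sigma+\la\ell Rh_3\ra\right)^2 ,
\eeq
where $\Delta=\sigma^2-c_0^2-\sigma\la\ell^2R\ra$. By (\ref{logest}), $\Delta=O(\alpha L)$ and the squared bracket equals $2+O(\alpha L)$. Comparison with (\ref{schur}) shows that
\beq \label{SigDelta}
\sigma-c_1-\Sigma(\sigma)=\frac\Delta{2c_p}+O(\alpha^2L^2).
\eeq

Let $\vartheta$ be the angle between $\mathbf p$ and the $x$ axis. The angular average of $\sigma\cos^2\vartheta/(\sigma-\eps'\cos\vartheta)$ is $z_p^2Q_1(z_p)$, where $z_p=\sigma/\eps'$ and $Q_l$ are the Legendre functions of the second kind. For thermal momenta $z_p-1\simeq\delta+3\xi^2p^2$, and
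\[
Q_1(z)=\frac12\ln\frac2{z-1}-1+O\big((z-1)\ln(z-1)\big).
\]
Momenta outside the phonon region contribute exponentially small terms. Therefore $\sigma\la\ell^2R\ra=2c_p^2\alpha a^2(\Lambda+1)+O(T^6L)$, where
\beq
\Lambda(\delta)=\frac1{\la\eps^2\ra}\left\la\eps^2\ln\frac2{\delta+3\xi^2p^2}\right\ra-3 .
\eeq
Together with (\ref{chikappa}), (\ref{c1}) and (\ref{SigDelta}) this gives
\beq \label{SigLow}
\Sigma(\sigma)=c_p\,\alpha a^2\Lambda(\delta)+O(T^6L).
\eeq

Equation (\ref{cstar}) can now be solved. For the linear spectrum $\Lambda=\ln(2/\delta)-3$, and
\beq \label{lambert}
\frac{c_*-c_p}{c_p}=\alpha a^2\,W\!\left[\frac2{\alpha a^2}\exp\left(\frac H{2a^2}-3\right)\right]+O(T^6L),
\eeq
where $W$ is the Lambert function. For the concave spectrum, dropping $\delta$ changes $\Lambda$ by $O(T^2L)$, and
\beq \label{concave}
\frac{c_*-c_p}{c_p}=\alpha\left[a^2\left(\ln\frac2{3\xi^2\bar p^2}-3\right)+\frac H2\right]+O(T^6L).
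\eeq
Here $\ln\bar p=\la\eps^2\ln p\ra/\la\eps^2\ra$, so that $\bar p\approx4.23\,T/c_p$.

Formula (\ref{popov}) is the logarithmic part of these expressions. As a check, refer the shift to $c_p$ at fixed density, which adds $\alpha\Gamma^2$ to the right-hand side. For $c_p\ll1$, formula (\ref{concave}) then reproduces the kinetic result of Ref.~\cite{EM}, Eq.~(44), including the non-logarithmic terms.

\subsection{Bounds for all collision integrals}

Let $D=c_*-c_p$, which is of order $\alpha L$, and take $\sigma'=c_p(1+\alpha)$. By (\ref{sigma0}) and (\ref{SigLow}), $\sigma'>\sigma_0$ and $\Sigma(\sigma')=D[1+O(L^{-1}\ln L)]$. Also $c_1-c_p=O(D/L)$.

Consider a mode with $Z\ge1/2$. If $\sigma\ge\sigma'$, it lies by (\ref{lens}) in the disc with the diameter $[c_1,c_1+\Sigma(\sigma')]$. If $\sigma<\sigma'$, inequality (\ref{master}) gives
\[
|s-c_1|^2\le\Sigma(\sigma')(\sigma'-c_1)=O(D^2/L).
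\]
The two cases together give the result announced in (\ref{main}).

\emph{For every admissible $C$ and every $k$, a mode that carries at least half of its energy as sound satisfies}
\beq \label{halfdisc}
\left|\frac{s-c_p}{c_*-c_p}-\frac12\right|\le\frac12+O(L^{-1/2}),\qquad \gamma\ge0 .
\eeq
In particular, no collision mechanism can make the damping rate exceed
\beq \label{maxdamp}
\tfrac12k\,(c_*-c_p)\left[1+O(L^{-1/2})\right].
\eeq

The estimate (\ref{time}) does not need a mode at all. For $\eta=ND$ with $N>2$ it holds with $q\to2/N$. Thus a sound wave keeps its amplitude and phase, in the mean square, over times short compared with $1/kD$, whatever the collisions are.

By (\ref{c1}) and (\ref{sigma0}), the condition $c_1>\sigma_0$ of Sec.~\ref{exist} holds at low temperature if $H>0$. Hence, \emph{for $H>0$ the sound mode exists for all $C$ and $k$, and its velocity lies between (\ref{c1}) and (\ref{lambert}) or (\ref{concave}).} For the concave spectrum the lens (\ref{lens}) then takes the simple form
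\beq
\gamma^2\le(\sigma-c_1)\left[c_*-\sigma+O(T^6L)\right].
\eeq

The sign of $H$ is easily found for the equations of state considered in Ref.~\cite{Popov}.

(i) For a constant $c_p$ we have $H=\frac23(1-c_p^2)(1-3c_p^2)$. This is positive for $c_p^2<1/3$ and negative for stiffer matter. Conformal matter is the borderline case.

(ii) For a polytrope $P_0\propto n_0^\lambda$ with $\lambda>1$ and a nonzero rest mass, $\Gamma=(\lambda-1-c_p^2)/2>0$ and $\Gamma'=-c_p^2\Gamma$. Then
\[
H=\Gamma^2+(3-6c_p^2)\Gamma+\tfrac23(1-c_p^2)(1-3c_p^2),
\]
which is positive for $c_p^2\le1/3$.

\subsection{Optimality for the linear spectrum}

For $\eps=c_pp$ the best possible bound can be found exactly. Let $e_l$ be the normalized function $\eps P_l(\cos\vartheta)$, and put $z=s/c_p$. The operator $A$ couples the longitudinal part of $K$ to its complement only through the matrix element $2c_p/\sqrt{15}$ between $e_1$ and $e_2$. Eliminating all amplitudes except that of $e_1$, we obtain for $\re z>1$ the dispersion relation $M(z)=G(z)$, where
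\begin{align}
M(z)&=\frac{15}4\left[z-\frac1{3z}-\frac{\la\ell^2\ra z}{c_p^2z^2-c_0^2}\right],\\
G(z)&=\left\la e_2\left(z-\cos\vartheta+iC/kc_p\right)_\perp^{-1}e_2\right\ra .
\end{align}
The subscript means that the operator is projected on the functions orthogonal to $e_0$ and $e_1$. For $C=0$ the recurrence relation of the Legendre functions gives $G=G_0(z)=5Q_2(z)/2Q_1(z)$.

The function $1/M$ is $4/15$ times a diagonal element of the hydrodynamic resolvent. Therefore
\beq \label{poles}
\frac1{M(z)}=\sum_{j=1}^4\frac{\rho_j}{z-z_j}\equiv\frac{\rho_1}{z-z_1}+B(z),\qquad\rho_j>0,
\eeq
where $c_pz_j$ are the roots of (\ref{hydro}) and $z_1=c_1/c_p$.

The argument that led to (\ref{disc}) gives $|G|^2\le G_0(\re z)\,\re G$. Hence every mode with $\sigma>c_p$ satisfies
\beq \label{exact}
\re\frac1{M(z)}\ge\frac1{G_0(\re z)} .
\eeq

Conversely, consider the operator $C$ that vanishes on $\eps$ and $\mathbf p$, equals $\nu_2$ on the five functions $\eps Y_{2m}$, and equals $\nu$ on all functions orthogonal to these. It is isotropic, and it is admissible for positive $\nu$ and $\nu_2$. In the axially symmetric sector it differs from $\nu$ on the complement of $e_0,e_1$ by a term of rank one, so that
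\beq
\frac1{G(z)}=\frac1{G_0(z+i\nu/kc_p)}+i\,\frac{\nu_2-\nu}{kc_p} .
\eeq
Take any point with $\sigma>c_p$ and $\gamma>0$ at which (\ref{exact}) is an equality, and set
\beq
\nu=k\gamma,\qquad \nu_2=\nu+kc_p\,\im\frac1{M(z)} .
\eeq
By (\ref{poles}) both rates are positive. The argument of $G_0$ becomes $\re z$, and $G(z)=M(z)$.

Thus, \emph{every damped point on the boundary of the region (\ref{exact}) is a mode of an isotropic collision integral with two relaxation rates.}

Let us compare this boundary with the lens. Eliminating the three remaining hydrodynamic modes from (\ref{Sigma}) gives
\[
\Sigma(\sigma)=\frac{c_p\,\rho_1}{1/G_0(\re z)-B(\re z)},\qquad \rho_1=\tfrac25\alpha a^2[1+O(\alpha)].
\]
Fix $\sigma$ between $\max(c_1,\sigma')$ and $c_*$. The inequality (\ref{exact}) is then strict at $\gamma=0$ and fails at large $\gamma$, so equality holds at some $\gamma>0$. This point is a mode, and so $\gamma=O(\alpha L)$ by (\ref{lens}). Since $\re B(z)=B(\re z)+O(\gamma^2)$, the equality reads
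\beq
|s-c_1|^2=(\sigma-c_1)\,\Sigma(\sigma)\left[1+O(\alpha^2L^3)\right].
\eeq
Hence \emph{the whole arc of the half-disc (\ref{halfdisc}) is attained as $T\to0$, and the constant $1/2$ in (\ref{maxdamp}) cannot be lowered.}

Finally, the existence statement fails for $H<0$. In this case $z_1<1$, and $1/M$ is bounded for $\re z\ge1$. Take $\nu_2=\nu$. Since $|G|\le G_0(1)=5/2$ and $M\to\infty$ at large $z$, the roots of $M=G$ lie in a bounded set that does not depend on $\nu$. On this set $G\to0$ uniformly as $\nu/k\to\infty$. For frequent collisions there is therefore no mode with $\sigma>c_p$.

\section{Conclusion}

We have extended the kinetic theory of sound in relativistic superfluids from the collisionless limit to all collision rates. The velocity and attenuation obey the exact inequalities (\ref{master}) and (\ref{lens}), in which the collision integral does not appear. If first sound outruns the remaining excitations, it is joined to collisionless sound by a single branch.

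At low temperature the $T^4\ln T$ shift of Refs.~\cite{AK,Popov} acquires a wider meaning. It is the largest velocity shift that the phonon gas can produce at any frequency, and one half of it bounds the attenuation. For the linear spectrum neither bound can be improved.

These results are statements about the kinetic equations (\ref{liquid}) and (\ref{kinetic}) in flat space-time. The equations omit corrections to the energy of a thermal phonon caused by other phonons, and Ref.~\cite{EM} reports a difference between kinetic and field-theoretical calculations in the non-logarithmic terms. Those terms, including the threshold $H=0$, should be understood within the kinetic theory. The leading form (\ref{main}) of the bound does not contain them.

For a convex spectrum the exact results of Sec.~\ref{general} remain valid, but $\sigma_0-c_p$ is no longer small and the half-disc (\ref{halfdisc}) does not follow. A comparable bound in that case would need more information on the collision integral than its positivity and conservation laws.

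\begin{thebibliography}{99}
\bibitem{CL} B.~Carter and D.~Langlois, Phys. Rev. D \textbf{51}, 5855 (1995).
\bibitem{KNP} I.~Kourkoulou, A.~Nicolis, and K.~Parmentier, arXiv:2212.12555.
\bibitem{FMG} Y.~Feng, E.~R.~Most, and L.~Gavassino, arXiv:2611.26547.
\bibitem{AK} A.~F.~Andreev and I.~M.~Khalatnikov, Sov. Phys. JETP \textbf{17}, 1384 (1963).
\bibitem{Popov} V.~Popov, \emph{Relativistic Kinetics of Phonon Gas in Superfluids}, arXiv:gr-qc/0607023.
\bibitem{MM} M.~Mannarelli and C.~Manuel, Phys. Rev. D \textbf{77}, 103014 (2008), arXiv:0802.0321.
\bibitem{EM} M.~A.~Escobedo and C.~Manuel, Phys. Rev. A \textbf{82}, 023614 (2010), arXiv:1004.2567.
\bibitem{KC} I.~M.~Khalatnikov and D.~M.~Chernikova, Sov. Phys. JETP \textbf{22}, 1336 (1966); \textbf{23}, 274 (1966).
\bibitem{Maris} H.~J.~Maris, Rev. Mod. Phys. \textbf{49}, 341 (1977).
\bibitem{TK} P.-L.~Taillat and H.~Kurkjian, arXiv:2607.07041.
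\bibitem{Meixner} J.~Meixner, Ann. Phys. (Leipzig) \textbf{43}, 470 (1943); K.~F.~Herzfeld and T.~A.~Litovitz, \emph{Absorption and Dispersion of Ultrasonic Waves} (Academic, New York, 1959).
\bibitem{Cole} K.~S.~Cole and R.~H.~Cole, J. Chem. Phys. \textbf{9}, 341 (1941).
\bibitem{BM} D.~J.~Bergman, Phys. Rev. Lett. \textbf{44}, 1285 (1980); G.~W.~Milton, Appl. Phys. Lett. \textbf{37}, 300 (1980).
\bibitem{Heller} M.~P.~Heller, A.~Serantes, M.~Spali\'nski, and B.~Withers, Nature Phys. \textbf{20}, 1948 (2024), arXiv:2305.07703.
\bibitem{Gav} L.~Gavassino, \emph{The Lorentzian geometry of relaxation}, arXiv:2607.10148.
\bibitem{Serantes} A.~Serantes, \emph{Rigorous bounds on transport for hydrodynamic models}, arXiv:2612.02945.
\bibitem{GAH} L.~Gavassino, M.~Antonelli, and B.~Haskell, Phys. Rev. Lett. \textbf{128}, 010606 (2022).
\end{thebibliography}

\end{document}
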